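\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dom}{dom}

\title{Scaling limit of the cycles of Mallows permutation models with a convex displacement cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study permutations of $\{1,\dots,n\}$ with probability proportional to $\exp(-\sum_iV((\sigma(i)-i)/W))$, where $V$ is even and convex. This class contains the Mallows models with the $L^1$ and $L^2$ distances and the uniform measure on permutations with displacements at most $W$.

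We prove that cycles are exponentially localized on the scale $W^2$, as had been conjectured, and we identify the localization length $\xi$ with its constant. On this scale, the cycle through a given point converges to a two-sided Wright--Fisher diffusion that does not depend on $V$. This gives the exact asymptotics of its expected length and diameter, and an explicit limit law for its length. We also find the limit of the sorted cycle lengths when $n\asymp W^2$, and show that the Poisson--Dirichlet law with parameter $1$ arises if and only if $n\ll W^2$.
\end{abstract}

\section{Introduction}

The cycle lengths of a uniformly random permutation of $[n]=\{1,\dots,n\}$, sorted and divided by $n$, converge to the Poisson--Dirichlet law $\mathrm{PD}(1)$. A strong enough bias towards the identity confines the cycles to short intervals. In this paper we describe the whole transition for a class of models that goes back to Mallows \cite{Mal}.

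Fix an even convex function $V:\mathbb{R}\to[0,\infty]$ with $V(0)=0$, which is finite near $0$ and not identically zero. For $W>0$ and $\sigma\in S_n$, let
\[
w(u):=e^{-V(u/W)},\qquad \PP_{n,W}(\sigma)\propto w(\sigma):=\prod_{i=1}^n w(\sigma(i)-i).
\]
The length scale of the cycles will be
\[
\xi:=\frac{W^2}{2}\cdot\frac{\int x^2e^{-V(x)}\,dx}{\int e^{-V(x)}\,dx}.
\]
The main examples are:
\begin{itemize}
\item the $L^1$ model, with weight $\exp(-\beta\sum_i|\sigma(i)-i|)$, where $\xi=\beta^{-2}$;
\item the $L^2$ model, with weight $\exp(-\beta\sum_i(\sigma(i)-i)^2)$, where $\xi=(4\beta)^{-1}$;
\item the uniform measure on $\{\sigma:\max_i|\sigma(i)-i|\le W\}$, where $\xi=W^2/6$.
\end{itemize}

For the $L^1$ model, Zhong \cite{Zho} showed that the expected length of the cycle through a given point has order $\min\{\max\{\beta^{-2},1\},n\}$. He also found the order of its expected diameter, and obtained the $\mathrm{PD}(1)$ limit for $\beta\ll n^{-1/2}$. This confirmed, for that model in dimension one, a conjecture of Fyodorov and Muirhead \cite[Conjecture 1.19]{FM}. Drogin and Hern\'andez \cite{DH} consider $V(x)=|x|^p$ for all $p\in[1,\infty]$. They prove exponential localization on the scale $W^3$, and state the scale $W^2$ as a conjecture. For the Mallows model with Kendall's $\tau$, orders of magnitude and the $\mathrm{PD}(1)$ limit are due to Gladkich and Peled \cite{GP}.

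We prove the $W^2$ conjecture for every $V$ as above, and we replace orders of magnitude by exact asymptotics and limit laws. To our knowledge, the latter are new also for the $L^1$ model. We do not treat higher dimensions or Kendall's $\tau$.

Several ideas come from earlier work. Exposing a permutation along the diagonal while following its unfinished cycles (``arcs'') is the method of \cite{GP,Zho}. Auxiliary variables that make the permutation conditionally uniform are used in \cite{Zho}, though ours are different. The switching of two opposite edges appears in \cite{Zho,DH}. Our limit process is a form of Kingman's coalescent \cite{Kin} with mutation, and we identify it through the classical moment duality with the neutral alleles model \cite{EK}.

We write $\CC_s$ for the set of points in the cycle of $\sigma$ through $s$, and $\diam\CC_s:=\max\CC_s-\min\CC_s$. The letters $C,c$ denote positive constants that may vary between occurrences. They depend only on $V$ and on objects that have been declared fixed. We write $x\asymp y$ if $cy\le x\le Cy$.

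\subsection{Main results}

In all statements, $\sigma$ has law $\PP_{n,W}$. We begin with the expected length and diameter.

\begin{theorem}\label{T1}
As $\min\{n,W\}\to\infty$, uniformly in $s\in[n]$,
\begin{align*}
\EE|\CC_s|&=\big(\tfrac12+o(1)\big)\,\xi\,\big(2-e^{-s/\xi}-e^{-(n-s)/\xi}\big),\\
\EE[\diam\CC_s]&=(1+o(1))\,\xi\,\big(2-e^{-s/\xi}-e^{-(n-s)/\xi}\big).
\end{align*}
Moreover, $\EE|\CC_s|\asymp\min\{\max\{W^2,1\},n\}$ for all $n$, $W$ and $s$.
\end{theorem}

Next comes exponential localization.

\begin{theorem}\label{T2}
For all $n,W,s$ and $r\ge0$,
\[
\PP(\diam\CC_s\ge r)\le C\exp\big(-cr/\max\{W^2,1\}\big).
\]
For each $\theta\in(0,1)$ there are $C_\theta,W_\theta$ such that, for $W\ge W_\theta$ and all $n,s,r$,
\[
\PP(\max\CC_s\ge s+r)+\PP(\min\CC_s\le s-r)\le C_\theta e^{-\theta r/\xi}.
\]
\end{theorem}

To describe the limit of one cycle, let $X_0$ be uniform on $[0,1]$. Given $X_0$, let $(X_t)_{t\ge0}$ and $(X_{-t})_{t\ge0}$ be independent copies of the Wright--Fisher diffusion on $[0,1]$ with generator
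\[
\mathcal{A}f(x)=x(1-x)f''(x)-xf'(x),
\]
started at $X_0$. Let $T_+$ and $T_-$ be the times at which they are absorbed at $0$.

\begin{theorem}\label{T3}
Suppose that $W\to\infty$, $s/\xi\to a_-$ and $(n-s)/\xi\to a_+$, where $a_\pm\in[0,\infty]$ and $a_-+a_+>0$. Then, with the weak topology on finite measures,
\begin{multline*}
\Big(\frac1\xi\sum_{j\in\CC_s}\delta_{(j-s)/\xi},\ \frac{s-\min\CC_s}{\xi},\ \frac{\max\CC_s-s}{\xi}\Big)\\
\xrightarrow{d}\big(X_t\one_{-a_-<t<a_+}\,dt,\ \min\{T_-,a_-\},\ \min\{T_+,a_+\}\big).
\end{multline*}
Each of $T_-,T_+$ is exponential with mean $1$.
\end{theorem}

In particular, Theorem \ref{T2} fails for every $\theta>1$. Away from the boundary the limit is explicit. Let $I_0,I_1$ be the modified Bessel functions.

\begin{corollary}\label{T4}
If $a_-=a_+=\infty$, then for $z\ge0$,
\[
\EE\big[e^{-z|\CC_s|/\xi}\big]\to1-\Big(\frac{I_1(2\sqrt z)}{I_0(2\sqrt z)}\Big)^2 .
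\]
The correlation of $s-\min\CC_s$ and $\max\CC_s-s$ tends to $5-4\zeta(3)\approx0.19$.
\end{corollary}

For Kendall's $\tau$, Gladkich and Peled \cite{GP} conjectured that the two extremes of the cycle become independent and exponential. In our models they become exponential but remain dependent.

The joint law of all long cycles is expressed through the following process.

\begin{definition}
Let $u_1,\dots,u_m$ be real numbers, and let $\max_pu_p\le\lambda\le\infty$. If $\rho$ is an injection from a subset of $[m]$ into $[m]$, a pair $(p,q)\in[m]^2$ is \textbf{open} for $\rho$ if $p$ is not in its domain and $q$ is not in its range. The \textbf{linking process} $(\rho_t)$ with birth times $u_p$ and horizon $\lambda$ starts from the empty map. At time $t<\lambda$, each open pair with $u_p,u_q\le t$ is added to $\rho_t$, as $p\mapsto q$, at rate $1$. If $\lambda<\infty$, the map is completed uniformly to a permutation at time $\lambda$. In all cases the process ends in a permutation of $[m]$, its \textbf{outcome}.
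\end{definition}

For $\lambda\in[0,\infty)$, take the $u_p$ independent and uniform on $[0,\lambda]$. The cycles of the outcome form an exchangeable partition of $[m]$. We will see that these laws are consistent in $m$. Let $\mathcal{Q}_\lambda$ be the law of the ranked block frequencies of the resulting infinite partition. For $\lambda=0$ the outcome is uniform, so $\mathcal{Q}_0=\mathrm{PD}(1)$.

\begin{theorem}\label{T5}
Let $l_1\ge l_2\ge\cdots$ be the cycle lengths of $\sigma$, and let $n\to\infty$. If $n/\xi\to\lambda\in[0,\infty)$, then $(l_1,l_2,\dots)/n$ converges in distribution to $\mathcal{Q}_\lambda$. If $n/\xi\to\infty$, then $l_1/n\to0$ in probability. Convergence to $\mathrm{PD}(1)$ holds if and only if $n/W^2\to0$.
\end{theorem}

\section{Resampling algorithm and preliminary results}\label{S2}

We identify $\sigma$ with its set of \emph{edges} $i\to\sigma(i)$. A \emph{boundary condition} consists of an integer $t_0\ge0$ and a set $\omega$ of edges with both endpoints in $[t_0]$, such that $\PP_{n,W}(\omega\subseteq\sigma)>0$. In this section, Section \ref{S31} and the appendix, $\PP$ denotes $\PP_{n,W}(\,\cdot\mid\omega\subseteq\sigma)$. Constants do not depend on the boundary condition. Only the proof of Theorem \ref{T2} uses $t_0>0$. Edges on whose presence we have conditioned are called \emph{pinned}.

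\subsection{Resampling at marked sites}

Fix $\varepsilon\in(0,1/4)$ such that $\kappa:=e^{-V(4\varepsilon)}>0$, and set
\[
b:=\lfloor\varepsilon\min\{n,W\}\rfloor,\qquad N:=\lfloor n/b\rfloor,\qquad \ell:=\lfloor\log^2b\rfloor .
\]
Divide $[n]$ into the \emph{blocks} $B_v:=((v-1)b,vb]$ for $v<N$, and $B_N:=((N-1)b,n]$. An edge between blocks whose indices differ by at most $2$ has weight at least $\kappa$.

We work along an arbitrary sequence of parameters with $b\to\infty$. A quantity is \emph{negligible} if it is $O(b^{-k})$ for every $k$. A site $x$, or its block, is \emph{remote} if $t_0=0$ or $(x-t_0)/b^{4/3}\to\infty$. Sites within $O(b^{4/3})$ of a remote site are remote. Since the sequence is arbitrary, estimates at remote sites hold uniformly over all sites to the right of a given remote site.

An edge is \emph{short} if its endpoints lie in equal or adjacent blocks. Given $\sigma$, independently \emph{mark} each site $i$ for which $i\to\sigma(i)$ is short, with probability $\kappa/w(\sigma(i)-i)$. Let $F$ be the set of marked sites, and put
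\[
F_v:=F\cap B_v,\qquad U_v:=\bigcup_{u\ge v}F_u .
\]
Let $\BB_v$ be generated by $F$, the restriction of $\sigma$ to $[n]\setminus U_v$, and the sets $\sigma(F_u)$ for $u\ge v$. Then $\BB_{v+1}$ is generated by $\BB_v$ and $\sigma|_{F_v}$.

In the joint weight of $(\sigma,F)$, a marked site contributes $\kappa$ times the indicator that its edge is short. Therefore, if $B_v\subseteq(t_0,n]$,
\begin{equation}\label{resample}
\text{given $\BB_v$, the map $\sigma|_{F_v}$ is a uniform bijection onto $\sigma(F_v)$.}
\end{equation}
We may thus resample these bijections one block at a time, from left to right.

\subsection{Preliminary results}

An edge $i\to j$ crosses $t$ \emph{upwards} if $i\le t<j$, and \emph{downwards} if $j\le t<i$. The two kinds are equally numerous, and $D_t$ denotes their common number.

The weight $w(u)$ is nonincreasing in $|u|$ and at most $Ce^{-c|u|/W}$. By convexity, for $x,y\ge0$,
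\begin{equation}\label{conv}
w(x+y)\le w(x)w(y)\le w(x-y)\,w(\min\{x,y\}).
\end{equation}
Let $w_t(i,j):=w(\min\{|i-t|,|j-t|\})$. If $i,l\le t\le j,k$, then \eqref{conv} gives
\begin{equation}\label{uncross}
w(j-i)\,w(l-k)\le w(l-i)\,w(j-k)\,w_t(i,l)\,w_t(k,j).
\end{equation}
Each site is an endpoint of at most two edges, so every permutation satisfies
\begin{equation}\label{sumw}
\sum_iw_t(i,\sigma(i))\le C\min\{\max\{W,1\},n\}.
\end{equation}

\begin{proposition}\label{P1}
Let $W\ge1$. For $t\ge t_0$, $r\ge0$ and $j>t$,
\[
\PP(D_t\ge CW+r)\le2^{-r},\qquad \PP(\sigma^{\pm1}(j)\le t)\le Ce^{-c(j-t)/W}.
\]
\end{proposition}

The second bound also holds with $b$ in place of $W$, since either $b\asymp W$ or $j-t\le n\le Cb$.

\begin{proof}
Allow further pinned edges, none of which crosses $t$ upwards. Let $D$ count the unpinned edges that cross $t$ downwards. If $D=d+1$, there are at least $(d+1)^2$ ways to choose unpinned edges $i\to j$ and $k\to l$ that cross $t$ upwards and downwards, respectively. Replacing them by $i\to l$ and $k\to j$ gives $D=d$. We sum \eqref{uncross} over the two new edges and use \eqref{sumw}, obtaining
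\[
(d+1)^2\,\PP(D=d+1)\le CW^2\,\PP(D=d).
\]
Hence $\PP(D\ge CW+r)\le2^{-r}$ and $\EE D\le CW$.

For the second bound, let $\PP'$ denote conditioning on $\sigma(j+1),\dots,\sigma(n)$. Let $l\in(t,j]$ differ from all these values. If $\sigma(j)=q<l$, then $k:=\sigma^{-1}(l)<j$. Replace $j\to q$ and $k\to l$ by $j\to l$ and $k\to q$, and call the result $\sigma'$.

If $k\ge l$, convexity gives $w(\sigma)\le w(\sigma')$, and $k\to q$ crosses $l-1$ downwards. If $k<l$, then \eqref{conv} gives $w(\sigma)\le w(\sigma')w_l(k,q)$. We sum over $k$. In the first case we use the bound on $\EE D$ at $l-1$, with $j\to l$ pinned as well, and in the second we use \eqref{sumw}. This gives $\PP'(\sigma(j)<l)\le CW\,\PP'(\sigma(j)=l)$, so
\[
\PP'(\sigma(j)<l)\le(1-c/W)\,\PP'(\sigma(j)\le l).
\]
There are at least $j-t-D_j$ such $l$. Thus $\PP'(\sigma(j)\le t)\le e^{-c(j-t-D_j)/W}$, and we take expectations using the first bound. Finally, $\sigma^{-1}$ follows the same model with the edges of $\omega$ reversed.
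\end{proof}

An edge is \emph{internal} to a block if both its endpoints lie in that block.

\begin{proposition}\label{P2}
There is $c_1\in(0,1)$ such that each block $B\subseteq(t_0,n]$ has at least $c_1b$ internal edges with probability at least $1-Ce^{-cb}$.
\end{proposition}

\begin{proof}
Let $Y$ be the number of internal edges, and suppose that $Y=y\le b/20$. At least $0.9b$ sites of $B$ have both their image and their preimage outside $B$. Classify these sites by the sides of $B$ on which the image and the preimage lie. Let $S$ be a class with at least $b/5$ sites. For distinct $i,j\in S$, put $p:=\sigma^{-1}(j)$ and $q:=\sigma(i)$.

Suppose first that $p$ and $q$ lie on the same side of $B$, and let $t$ be the endpoint of $B$ on that side. Replace $p\to j$ and $i\to q$ by $i\to j$ and $p\to q$. There are at least $cb^2$ choices of $(i,j)$. By \eqref{conv}, the result $\sigma'$ satisfies $w(\sigma)\le\kappa^{-1}w(\sigma')w_t(p,q)$.

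Suppose next that $q$ lies to the left of $B$ and $p$ to the right; the remaining case is the mirror image. Take $j<i$. Each site of $S$ is an endpoint of an edge that crosses $j$ downwards, and these edges are distinct. So $D_j\ge b/5$, and at least $b/10$ edges $k\to l$ cross $j$ upwards without being internal. Replace
\[
p\to j,\quad i\to q,\quad k\to l\qquad\text{by}\qquad i\to j,\quad k\to q,\quad p\to l.
\]
There are at least $cb^3$ choices. By \eqref{conv} and $w(i-q)\le w(j-q)$, we have $w(\sigma)\le\kappa^{-1}w(\sigma')w_j(k,q)w_j(p,l)$.

In each case $\sigma'$ contains $\omega$ and has exactly $y+1$ internal edges, one of which is $i\to j$. Also, $\sigma'$ and the new edges determine $\sigma$. By \eqref{sumw},
\[
\PP(Y=y)\le\frac{C(y+1)}{b}\,\PP(Y=y+1).
\]
If $c_1$ is small, the factor is at most $1/2$ for all $y\le2c_1b$, and the claim follows.
\end{proof}

Let $K(x)$ be the least $k\ge1$ such that $\sigma^k(x)$ is marked or equals $x$. A \emph{free path} is a path $x_0\to\dots\to x_k$ of distinct edges with $x_1,\dots,x_{k-1}$ unmarked. It \emph{spans} $x$ if $\min_ix_i\le x\le\max_ix_i$.

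\begin{proposition}\label{P3}
Let $x\in B_v$ be remote.
\begin{itemize}
\item[(a)] For $k\le\ell$, $\PP(K(x)>k)$ is at most $Ce^{-ck}$ plus a negligible term.
\item[(b)] Outside an event of negligible probability, every free path that spans $x$ has at most $\ell$ edges, each of length at most $\ell b$.
\item[(c)] Uniformly in $y$, $\PP(\sigma^k(x)=y\text{ for some }k\in[\ell])\to0$.
\item[(d)] There is $c_2>0$ such that, if $v<N$, then $|\sigma(F_v)\cap F_{v+1}|\ge c_2b$ outside an event of negligible probability.
\end{itemize}
\end{proposition}

\begin{proof}
An edge of length greater than $\ell b$ that spans $x$ has a right endpoint $j\ge x$ and a left endpoint at most $\min\{x,j-\ell b\}$. Summing Proposition \ref{P1} over $j$ shows that such an edge exists with negligible probability. The same then holds simultaneously for all sites within $b^{4/3}$ of $x$.

Let $J$ be the set of sites within $(\ell^2+4)b$ of $x$. Let $G$ be the event that each block that meets $J$, or is adjacent to such a block, has at least $c_1b$ internal edges. By Proposition \ref{P2}, $\PP(G^c)$ is negligible. Let $\PP'$ be obtained by pinning at most $c_1b/2$ further edges, and let $i\in J$ be a site whose image is not pinned. We claim that, for any site $j$ and any block $B'$ equal or adjacent to that of $i$,
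\begin{equation}\label{onestep}
\PP'(\sigma(i)\in B')\ge c\,\PP'(G),\qquad \PP'(G\cap\{\sigma(i)=j\})\le C/b .
\end{equation}

To see this, take $\sigma\in G$ with $\sigma(i)=j$. If $i\to j$ is short, let $B''$ be the block of $i$. Otherwise let $B''$ be the adjacent block in the direction of $j$. Choose unpinned internal edges $k'\to l'$ of $B'$ and $k\to l$ of $B''$, distinct from each other and from $i\to j$. This can be done in at least $cb^2$ ways. Replace the three edges by $i\to l'$, $k'\to l$ and $k\to j$. The last edge is either short or no longer than $i\to j$, so $w(\sigma')\ge\kappa^3w(\sigma)$. We recover $\sigma$ from $\sigma'$ and the pair $(k,k')$. This pair has $O(b^2)$ possible values, and only $O(b)$ if $j$ is prescribed. This proves \eqref{onestep}.

Now reveal images of sites of $J$ one at a time, each together with the mark of that site. Given what has been revealed, the law of $\sigma$ has the form $\PP'$. By Doob's inequality, the probability that $\PP'(G)$ ever falls below $1/2$ is at most $2\PP(G^c)$. Until that happens, \eqref{onestep} shows that, with conditional probability at least $c$, the next site is marked and is mapped into a prescribed equal or adjacent block.

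Follow the orbit of $x$ in this way for $\ell+1$ steps, or until it closes. The sites whose images are revealed lie in $J$ outside an event of negligible probability. This proves (a). The second bound in \eqref{onestep} shows that the probability in (c) is $O(\ell/b)$.

For (b), suppose that a free path spanning $x$ has more than $\ell$ edges. It contains a path of $\ell+1$ edges that spans $x$, and the first site $x'$ of that path has $K(x')>\ell$. In the absence of long edges, $|x'-x|\le2\ell^2b$. So (b) follows from (a) and a union bound.

For (d), take $\lfloor c_1b/4\rfloor$ sites $i\in B_v$ in turn. Reveal $\sigma(i)$, and if it lies in $B_{v+1}$, reveal its image too. Each trial yields $i\in F_v$ and $\sigma(i)\in F_{v+1}$ with conditional probability at least $c$. We conclude by comparison with a binomial variable.
\end{proof}

Finally, orbits look locally like a random walk. Let $\varphi$ be the probability density proportional to $e^{-V(\varepsilon y)}$. For a block index $v$, put $y(i):=(i-vb)/b$ and define measures on $\mathbb{R}^{k+1}$ by
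\[
\nu_v^k:=\frac1b\sum_i\delta_{(y(i),y(\sigma(i)),\dots,y(\sigma^k(i)))},\qquad \nu^k:=dy_0\prod_{r=1}^k\varphi(y_r-y_{r-1})\,dy_r .
\]

\begin{proposition}\label{P4}
Let $v$ be independent of $(\sigma,F)$ and uniform on an interval of at least $b^{1/3}$ remote block indices. For each fixed $k$, $\nu_v^k\to\nu^k$ vaguely in probability.
\end{proposition}

The proof is in the appendix. The hypothesis forces $n\ge b^{4/3}$, and hence $b\sim\varepsilon W$. If $y_0$ is restricted to a bounded interval, the total masses converge too, so the restricted measures converge weakly.

\section{Proofs of the main results}

Section \ref{S31} shows that the resampling algorithm gives rise to the linking process. The remaining subsections deduce the theorems.

\subsection{Arc evolution for the resampling algorithm}\label{S31}

\begin{definition}
Let $x\in U_v$, and let $k\ge1$ be minimal with $\sigma^k(x)\in U_v$. The sequence $(\sigma(x),\dots,\sigma^k(x))$ is an \textbf{arc at step $v$}. Its \textbf{origin} is the block index of $x$, and its \textbf{end} is the block index of $\sigma^k(x)$. It is a \textbf{loop} if both equal $v$. It is \textbf{outgoing} if only the origin equals $v$, and \textbf{incoming} if only the end does. Arcs at step $1$ are called \textbf{segments}.
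\end{definition}

The arcs at step $v$, with their origins and ends, are $\BB_v$-measurable. Each is a concatenation of segments. By \eqref{resample}, at a remote block we pass to step $v+1$ as follows: the arcs with end $v$ receive \emph{successors} through a uniform bijection onto the arcs with origin $v$, and are concatenated with them.

Outgoing and incoming arcs are equally numerous, and $d_v$ denotes their common number. Note that $d_v\ge|\sigma(F_v)\cap F_{v+1}|$. For $r\ge1$, let $P_v^+(r)$ be the fraction of outgoing arcs with end $v+r$, and $P_v^-(r)$ the fraction of incoming arcs with origin $v+r$. If $d_v=0$, these laws are defined arbitrarily.

\begin{lemma}\label{L1}
There are $d_*>0$ and a law $P$ on $\{1,2,\dots\}$, with $P(1)>0$ and finite mean $\mu$, such that
\begin{equation}\label{const}
d_*\mu^2=\xi/(\varepsilon W)^2
\end{equation}
and the following holds. For $v$ as in Proposition \ref{P4}, $d_v/b\to d_*$ and $\|P_v^\pm-P\|_{\mathrm{TV}}\to0$ in probability.
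\end{lemma}

\begin{proof}
Let $(Y_k)$ be a random walk with step density $\varphi$. Given the walk, mark each time $k$ independently, with probability
\[
\kappa e^{V(\varepsilon(Y_{k+1}-Y_k))}\one_{|\lceil Y_{k+1}\rceil-\lceil Y_k\rceil|\le1}.
\]
Given the walk up to time $k$ and the earlier marks, time $k$ is marked with probability $\alpha:=3\kappa\varphi(0)$. If it is marked, $Y_{k+1}$ is uniform on $(\lceil Y_k\rceil-2,\lceil Y_k\rceil+1]$.

Start with $Y_0$ uniform on $(-1,0]$, and condition on time $0$ being marked. Let $0=\tau_0<\tau_1<\cdots$ be the marked times. Then $Z_k:=\lceil Y_{\tau_k}\rceil$ is a random walk on $\mathbb{Z}$ with $\PP(Z_1=1)>0$. It is symmetric, by the reflection $y\mapsto-1-y$. The variance of $\varphi$ is $2\xi/(\varepsilon W)^2$, so Wald's identity at the stopping time $\tau_k+1$ gives
\[
\EE(Y_{\tau_k+1}-Y_1)^2=\frac k\alpha\cdot\frac{2\xi}{(\varepsilon W)^2}.
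\]
Since $|Y_{\tau_k+1}-Y_1-Z_k|\le4$, letting $k\to\infty$ yields $\alpha\,\EE Z_1^2=2\xi/(\varepsilon W)^2$.

Let $H$ be the first nonnegative value among $Z_1,Z_2,\dots$, and let $P$ be its law given $H>0$. This is the strict ladder height law. For a symmetric walk of finite variance, $P$ has a finite mean $\mu$, and the Wiener--Hopf factorization reads
\[
1-\EE e^{itZ_1}=\PP(H>0)\Big|1-\sum_rP(r)e^{itr}\Big|^2
\]
(see \cite[Chapter XVIII]{Fel}). Letting $t\to0$ gives $\EE Z_1^2=2\PP(H>0)\mu^2$. Thus \eqref{const} holds with $d_*:=\alpha\PP(H>0)$.

Now fix $k\ge1$ and $r,r'\ge0$, and count the arcs at step $v$ with $k$ sites, origin $v+r$ and end $v+r'$. Given $\sigma$, the count is a sum of $O(b)$ indicators. Each involves at most $k+1$ marks, and each mark enters at most $k+1$ of them. So the conditional variance is $O(b)$. By Proposition \ref{P4}, only $o(b)$ of the starting sites lie on cycles of length at most $k$. The same proposition shows that the count divided by $b$ converges in probability to the probability of the corresponding event for the marked walk started uniformly in $(r-1,r]$. Likewise $|F_v|/b\to\alpha$.

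For origin $v$ and end $v+r$, these limits sum over $k$ to $\alpha\PP(H=r)$. For origin $v+r$ and end $v$ the sum is the same, by time reversal and the symmetry of $Z$. Exactly $|F_v|$ arcs have origin $v$, exactly $|F_v|$ have end $v$, and $\sum_{r\ge0}\PP(H=r)=1$. So no mass is lost in the sums over $k$ and $r$, and the lemma follows.
\end{proof}

Fix $m$ and take distinct \emph{tagged} sites $s_1,\dots,s_m$. For $p\in[m]$, let $s_q=\sigma^k(s_p)$ be the first tagged site among $\sigma(s_p),\sigma^2(s_p),\dots$. Set $\pi_v(p):=q$ if none of $s_p,\dots,\sigma^{k-1}(s_p)$ lies in $U_v$, and leave $\pi_v(p)$ undefined otherwise. The partial injections $\pi_v$ are $\BB_v$-measurable and increase with $v$. The last one, $\pi_{N+1}$, is the permutation that $\sigma$ induces on the tagged sites.

\begin{proposition}\label{P5}
Let $v_0$ be a remote block index, and put $v(t):=\min\{v_0+\lfloor t\xi/b\rfloor,N\}$. Suppose that
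\[
(s_p-v_0b)_+/\xi\to u_p<\infty,\qquad (n-v_0b)/\xi\to\lambda\in[0,\infty],
\]
and that $\pi_{v_0}$ converges in law. Start the linking process with birth times $u_p$ and horizon $\lambda$ from this limit law at time $0$. Then $((\pi_{v(t)})_{0\le t<\lambda},\pi_{N+1})$ converges, in finite-dimensional distributions, to this process and its outcome.
\end{proposition}

\begin{proof}
Put $v_*:=N$ if $\lambda<\infty$. Otherwise put $v_*:=v(T)$ for an arbitrary fixed $T>0$. If $\lambda=0$, then $v_*-v_0=o(b)$. If $\lambda>0$, then $b\sim\varepsilon W$ and $v_*-v_0\asymp b$.

Let $\mathcal{E}\in\BB_1$ be the event that $|\sigma(F_v)\cap F_{v+1}|\ge c_2b$ for all $v\in[v_0,v_*)$. Its complement has negligible probability. On $\mathcal{E}$ we have $d_v\ge c_2b$ throughout this range.

\paragraph{Part 1: a single transition.}
An index $p$ lies outside the domain of $\pi_v$ exactly when $s_p$ is the last tagged site of an arc at step $v$. Let $e_v(p)$ be the end of that arc. Similarly, $q$ lies outside the range exactly when $s_q$ is the first tagged site of an arc. Let $o_v(q)$ be the origin of that arc.

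In the successor bijection at step $v$, skip all loops that contain no tagged site. By symmetry, what remains is a uniform bijection between two sets whose common size lies in $[d_v,d_v+m]$. From now on, ``successor'' refers to this bijection. An open pair $(p,q)$ is added to $\pi_v$ exactly when the arc of $s_q$ is the successor of the arc of $s_p$. Therefore, on $\mathcal{E}$ and given $\BB_v$, for $v\in[v_0,v_*)$:
\begin{itemize}
\item[(i)] An open pair $(p,q)$ is added with probability $d_v^{-1}\one_{e_v(p)=o_v(q)=v}+O(b^{-2})$. Two or more pairs are added with probability $O(b^{-2})$.
\item[(ii)] Up to an error $O(1/b)$ in total variation, no pair is added and, for an open pair $(p,q)$, the two indices evolve as follows. Those of $e_v(p),o_v(q)$ that exceed $v$ do not change. Those that equal $v$ receive independent increments, with laws $P_v^+$ and $P_v^-$ respectively.
\end{itemize}
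At step $N$ all arcs are loops, so $\pi_{N+1}$ is a uniform completion of $\pi_N$ given $\BB_N$. Together with (i), this proves the proposition for $\lambda=0$. Assume from now on that $\lambda>0$.

\paragraph{Part 2: ends and origins stay near the current block.}
For a segment $\gamma$, let $\Delta(\gamma)$ be the absolute difference between its origin and its end. Let $\Gamma$ be the $\BB_1$-measurable set of segments with $\Delta(\gamma)\le2\ell^2$ and origin within $2\ell^2$ of $[v_0,v_*]$.

Consider the segment that follows a marked site $x$. Let $\eta_1b,\dots,\eta_kb$ be the lengths of the first $k=K(x)$ edges of the orbit of $x$. Then
\[
\Delta(\gamma)^3\le k^2\sum_i(1+\eta_i)^3\le k^5+\sum_i(1+\eta_i)^6 .
\]
By Proposition \ref{P3}(b), at negligible cost we may assume that $k\le\ell$ and $\eta_i\le\ell$ for all $\gamma\in\Gamma$. Different segments use different edges, and $O(b^2)$ sites are involved. We apply Proposition \ref{P3}(a) to $k$, and Proposition \ref{P1} at the right endpoint of each edge. This gives
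\begin{equation}\label{third}
\EE\sum_{\gamma\in\Gamma}\Delta(\gamma)^3\le Cb^2 .
\end{equation}

Let $i_p$ be the block index of $s_p$, and let $v^{(p)}:=\max\{v_0,i_p\}+3\ell^2$. Suppose that $v^{(p)}\le v<v_*$, $p\notin\dom\pi_v$ and $e_v(p)\ge v+R$, where $R\ge1$. Let $\gamma$ be the last segment of the arc of $s_p$ at step $v$. Outside an event of negligible probability, Proposition \ref{P3}(b) shows that $\gamma$ does not contain $s_p$. Its origin $o$ is then less than $v$. By the same proposition, $\gamma\in\Gamma$ and $o\ge v_0$.

At step $o$ the segment $\gamma$ is an arc by itself. So at some step $u\in[o,v)$, the arc containing $\gamma$ was the successor of the arc of $s_p$. On $\mathcal{E}$, for given $\gamma$ and $u$, this has conditional probability at most $1/d_u\le C/b$. Only segments with $\Delta(\gamma)\ge R$ occur, and each occurs for at most $\Delta(\gamma)^2$ pairs $(u,v)$. By \eqref{third},
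\begin{equation}\label{tight}
\sum_{v^{(p)}\le v<v_*}\PP\big(p\notin\dom\pi_v,\ e_v(p)\ge v+R\big)\le\frac{Cb}{R}+o(1).
\end{equation}
The same bound holds for $o_v(q)$. For this, use the first segment of the arc of $s_q$, and exchange origins with ends and successors with predecessors.

\paragraph{Part 3: the linking rate.}
Fix $(p,q)$. Let $O_v$ be the event that this pair is open for $\pi_v$. Let $A_v:=1/d_v$ on $\mathcal{E}\cap O_v\cap\{e_v(p)=o_v(q)=v\}$, and $A_v:=0$ elsewhere. We claim that
\begin{equation}\label{rate}
\lim_{k\to\infty}\limsup_{b\to\infty}\sum_v\EE\Big|\EE[A_{v+k}\mid\BB_v]-\frac b\xi\one_{O_v}\Big|=0,
\end{equation}
where the sum runs over $\max\{v^{(p)},v^{(q)}\}\le v<v_*-k$.

Fix $k$ and condition on $\BB_v$, on the event $\mathcal{E}\cap O_v$. Using (ii), couple the evolution of $e(p)$ and $o(q)$ during the next $k$ steps with two independent renewal processes that have increment law $P$ and start at $e_v(p)$ and $o_v(q)$. The coupling fails with conditional probability at most
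\[
O(k/b)+\sum_{u=v}^{v+k-1}\EE\big[\|P_u^+-P\|_{\mathrm{TV}}+\|P_u^--P\|_{\mathrm{TV}}\bigm|\BB_v\big].
\]
By Lemma \ref{L1}, the expectation of this bound, averaged over $v$, tends to $0$. Since $b/d_{v+k}\le1/c_2$ on $\mathcal{E}$, the lemma also lets us replace $1/d_{v+k}$ by $1/(d_*b)$.

Both renewal processes visit $v+k$ with probability
\[
h(v+k-e_v(p))\,h(v+k-o_v(q)),
\]
where $h$ is the renewal sequence of $P$. As $P(1)>0$, the renewal theorem gives $h(r)\to1/\mu$. So the product tends to $\mu^{-2}$ as $k\to\infty$, uniformly over $e_v(p),o_v(q)<v+R$. By \eqref{tight}, the other starting values contribute at most $C/R+o(1)$ to the sum in \eqref{rate}. Finally, \eqref{const} gives $1/(d_*b\mu^2)\sim b/\xi$. Letting $R\to\infty$ proves \eqref{rate}.

\paragraph{Part 4: convergence.}
Let $\mathcal{L}_r$ be the generator of the linking process at time $r$. Fix a function $g$ on its finite state space, and fix $t<t'<\lambda$, with $t'\le T$ if $\lambda=\infty$. Let $\Psi$ be $\BB_{v(t)}$-measurable with $|\Psi|\le1$. By (i), up to $o(1)$, the expectation of $\Psi\,(g(\pi_{v(t')})-g(\pi_{v(t)}))$ is the sum over $(p,q)$ of
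\[
\sum_{v(t)\le v<v(t')}\EE\big[\Psi A_v\,\big(g(\pi_v\cup\{p\mapsto q\})-g(\pi_v)\big)\big].
\]

If $v\le\max\{i_p,i_q\}-3\ell^2$, then $A_v=0$ outside an event of negligible probability. Indeed, by Proposition \ref{P3}(b), a segment through the later of the two sites has origin and end greater than $v$. Since $A_v\le C/b$, any $O(\ell^2)$ values of $v$ contribute $o(1)$.

In the remaining terms we replace $\pi_v$ by $\pi_{v-k}$ inside $g$. By (i), this costs $O(k/b)$ in total. Then \eqref{rate} applies, and we obtain
\[
\EE\Big[\Psi\Big(g(\pi_{v(t')})-g(\pi_{v(t)})-\int_t^{t'}\mathcal{L}_rg(\pi_{v(r)})\,dr\Big)\Big]\to0 .
\]
Thus the vector $(\EE[\Psi\one_{\pi_{v(r)}=\rho}])_\rho$ satisfies the integrated forward equation, with a bounded error that tends to $0$. By Gronwall's inequality and induction on the number of times, the finite-dimensional distributions converge.

If $\lambda<\infty$, then (i) gives $\PP(\pi_{v(t)}\ne\pi_N)\le C(\lambda-t)+o(1)$, and $\pi_{N+1}$ is a uniform completion of $\pi_N$. If $\lambda=\infty$, then $\rho_t$ is a permutation with probability tending to $1$ as $t\to\infty$, and $\pi_v$ stops changing once it is a permutation. In both cases $\pi_{N+1}$ converges jointly to the outcome.
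\end{proof}

When $m=1$, the map $\pi_v$ is empty exactly when $\CC_{s_1}$ meets $U_v$. Suppose that $v$ is remote and $s_1\le vb$. Then, up to an event of negligible probability,
\begin{equation}\label{max}
\{\max\CC_{s_1}>(v+3\ell^2)b\}\subseteq\{\pi_v=\emptyset\}\subseteq\{\max\CC_{s_1}>(v-1)b\}.
\end{equation}
Indeed, if the first event occurs and the cycle misses $U_v$, then the cycle contains a free path from a site at most $vb$ to its maximum. This is excluded by Proposition \ref{P3}(b).

\begin{corollary}\label{C1}
Let $t_0=0$. Suppose that $(s_p-s_1)/\xi\to u_p\in\mathbb{R}$ and $(n-s_1)/\xi\to\lambda\in[0,\infty]$. Then $\pi_{N+1}$ converges in law to the outcome of the linking process with birth times $u_p$ and horizon $\lambda$. Moreover, $(\max\CC_{s_1}-s_1)/\xi$ converges in law to the minimum of $\lambda$ and an exponential variable with mean $1$.
\end{corollary}

\begin{proof}
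Take $v_0:=\max\{1,\min_pi_p-3\ell^2\}$. By Proposition \ref{P3}(b), outside an event of negligible probability, free paths starting at a tagged site stay in blocks of index at least $v_0$ and have at most $\ell$ edges. In that case $\pi_{v_0}(p)=q$ forces $\sigma^k(s_p)=s_q$ for some $k\in[\ell]$. By Proposition \ref{P3}(c), $\pi_{v_0}$ is empty with probability tending to $1$. Proposition \ref{P5}, after a shift of time, gives the first claim. Its case $m=1$, together with \eqref{max}, gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Put $M:=\max\CC_s$. By the reflection $i\mapsto n+1-i$, it suffices to bound $M-s$. Fix $\theta\in(0,1)$ and $\vartheta\in(e^{\theta-1},1)$.

Consider a boundary condition with $t_0\ge s$, and let $t:=t_0+\lceil\xi\rceil$. On $\{M>t\}$, let $t'$ be the largest endpoint of an edge that crosses $t$. We claim that for all large $W$, uniformly in $n$, $s$ and the boundary condition,
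\begin{equation}\label{contract}
\EE\big[e^{\theta(t'-t_0)/\xi}\one_{M>t}\bigm|\omega\subseteq\sigma\big]\le\vartheta .
\end{equation}

We may assume that $t<n$. Take any sequence of such data with $W\to\infty$. Along a subsequence, Proposition \ref{P5} applies with $m=1$, $s_1=s$ and $v_0=\lceil(t_0+b^{3/2})/b\rceil$. Here $u_1=0$ and $\lambda\ge1$. Whatever the initial law, $\rho_r$ is empty with probability at most $e^{-r}$. By \eqref{max}, the conditional probability of $\{M>t\}$ is therefore at most $e^{-1}+o(1)$. By Proposition \ref{P1} and a union bound, the conditional probability of $\{t'>t+r\}$ is at most $CWe^{-cr/W}$ for all $r\ge0$. Since $\xi\asymp W^2$, the left side of \eqref{contract} is at most $e^{\theta-1}+o(1)$. This proves the claim.

We now iterate, starting from $t_0=s$ and $\omega_0=\emptyset$. At stage $k$, stop if $M\le t_k+\lceil\xi\rceil$. Otherwise, let $\omega_{k+1}$ be the set of all edges with an endpoint at most $t_k+\lceil\xi\rceil$, and let $t_{k+1}$ be their largest endpoint. The set $\omega_{k+1}$ determines the history of the procedure, including the fact that it has not stopped. Conditioning on its value is the same as pinning its edges. By \eqref{contract},
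\[
\EE\big[e^{\theta(t_k-s)/\xi}\one_{\text{stage $k$ is reached}}\big]\le\vartheta^k .
\]
Summing over the last stage gives $\EE e^{\theta(M-s)/\xi}\le e^2/(1-\vartheta)$ for $W\ge W_\theta$. This proves the second assertion, and also the first for $W\ge W_{1/2}$.

For $W<W_{1/2}$ we use the switching of \cite{DH}. Suppose that $M>t\ge s$. Let $i\to j$ be the first edge crossing $t$ on the forward orbit of $s$, and let $k\to l$ be the first on the backward orbit. Replace them by $i\to l$ and $k\to j$. The new cycle of $s$ lies in $[t]$ and contains $i\to l$. Since $W$ is bounded, \eqref{uncross} and \eqref{sumw} give
\[
\PP(M>t)\le C\,\EE\big[e^{-c(t-M)}\one_{M\le t}\big].
\]
Multiply by $e^{\eta(t-s)}$, where $0<\eta\le c/2$, and sum over $t\ge s$. We obtain
\[
\EE e^{\eta(M-s)}-1\le C(e^\eta-1)\,\EE e^{\eta(M-s)}.
\]
For a small constant $\eta$ this yields $\EE e^{\eta(M-s)}\le2$. \qed

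\subsection{Proofs of Theorem \ref{T3} and Corollary \ref{T4}}

\begin{lemma}\label{L2}
Let $u_1<\dots<u_m\le\lambda$, with $u_p=0$ for some $p$. The outcome of the linking process is a single cycle with probability $\EE\prod_{q\ne p}X_{u_q}$.
\end{lemma}

\begin{proof}
Let $S_t$ be the semigroup of $\mathcal{A}$, acting on polynomials that vanish at $0$. We have
\[
\mathcal{A}x^k=k(k-1)x^{k-1}-k^2x^k .
\]
If the points born so far form $k$ paths and no cycle, then two paths merge at rate $k(k-1)$, and a path closes at rate $k$. Define $f_1:=x$ and $f_i:=xS_{u_i-u_{i-1}}f_{i-1}$. The coefficient of $x^k$ in $f_i$ is then the probability of having $k$ paths and no cycle just after time $u_i$.

After the last birth, the $k$ paths are joined according to a uniform permutation, by symmetry. They form one cycle with probability $1/k$. So the required probability is $\int_0^1f_m\,dx/x$.

Since $\mathcal{A}f=x((1-x)f')'$, the operators $S_t$ are symmetric with respect to $dx/x$. Define $g_m:=x$ and $g_i:=xS_{u_{i+1}-u_i}g_{i+1}$. By this symmetry, $\int_0^1f_ig_i\,dx/x^2$ does not depend on $i$. For $i=m$ it is the required probability. For $i=p$, the Markov property shows that $f_p/x$ and $g_p/x$ are the conditional expectations of $\prod_{q<p}X_{u_q}$ and $\prod_{q>p}X_{u_q}$ given $X_0=x$. The lemma follows.
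\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Xi:=\xi^{-1}\sum_{j\in\CC_s}\delta_{(j-s)/\xi}$, and let $h$ be continuous with compact support. We have
\[
\EE\,\Xi(h)^k=\xi^{-k}\sum_{j_1,\dots,j_k}\PP(j_1,\dots,j_k\in\CC_s)\prod_{i=1}^kh\Big(\frac{j_i-s}{\xi}\Big).
\]
By Corollary \ref{C1}, Lemma \ref{L2} and dominated convergence, this tends to the $k$th moment of $\int_{-a_-}^{a_+}h(t)X_t\,dt$. These variables are uniformly bounded. Hence $\Xi$ converges in law, in the vague topology, to the stated measure.

Next, put $m_k(t):=\EE(1-X_t)^k$ for $t\ge0$. Applying $\mathcal{A}$ gives $m_k'=k^2(m_{k-1}-m_k)$, and $m_k(0)=1/(k+1)$. The solution is $m_k(t)=1-\frac{k}{k+1}e^{-t}$. Letting $k\to\infty$ gives $\PP(T_\pm>t)=e^{-t}$.

By Corollary \ref{C1} and reflection, the second and third coordinates in the theorem have the stated marginal limits. Take a subsequential joint limit of all three coordinates, and call the last two $L_-$ and $L_+$. The limiting measure is supported in $[-L_-,L_+]$, so $L_\pm\ge\min\{T_\pm,a_\pm\}$ almost surely. Both sides have the same law, so they are equal almost surely. Finally, the supports are tight, so vague convergence improves to weak convergence.
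\end{proof}

\begin{proof}[Proof of Corollary \ref{T4}]
The function $f(x):=I_0(2\sqrt{z(1-x)})/I_0(2\sqrt z)$ is smooth on $[0,1]$ and satisfies $\mathcal{A}f=zxf$ and $f(0)=1$. By It\^o's formula,
\[
f(X_0)=\EE\Big[\exp\Big(-z\int_0^\infty X_t\,dt\Big)\Bigm|X_0\Big].
\]
So the Laplace transform of $|\CC_s|/\xi$ tends to $\int_0^1f(x)^2\,dx$. We evaluate this integral using $\frac{d}{dr}\big[r^2(I_0(r)^2-I_1(r)^2)\big]=2rI_0(r)^2$, which gives the stated formula.

The function $g(x):=\int_0^x\frac{-\log y}{1-y}\,dy$ satisfies $\mathcal{A}g=-1$ on $(0,1]$ and $g(0)=0$. Stopping at a small level and letting that level tend to $0$ gives $\EE[T_\pm\mid X_0]=g(X_0)$. Integrating by parts twice,
\[
\EE[T_-T_+]=\int_0^1g^2\,dx=-2\int_0^1g(x)\log x\,dx=2-2\int_0^1\frac{x\log^2x}{1-x}\,dx=6-4\zeta(3).
\]
Since $T_\pm$ have mean and variance $1$, their correlation is $5-4\zeta(3)$. Theorem \ref{T2} gives the convergence of moments.
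\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T5}}

\begin{proof}[Proof of Theorem \ref{T1}]
It suffices to consider sequences along which $s/\xi\to a_-$ and $(n-s)/\xi\to a_+$ in $[0,\infty]$. Suppose first that $a_-+a_+>0$. We have $\EE X_t=e^{-|t|}/2$ and $\EE\min\{T_\pm,a_\pm\}=1-e^{-a_\pm}$. Both formulas follow from Theorem \ref{T3}, with uniform integrability supplied by Theorem \ref{T2}.

Suppose now that $a_-=a_+=0$. Then $\xi(2-e^{-s/\xi}-e^{-(n-s)/\xi})\sim n$. By Corollary \ref{C1}, the permutation induced on any $m$ distinct sites is asymptotically uniform, uniformly in the choice of the sites. Taking $m=2$ gives $\EE|\CC_s|\sim n/2$. Also, $\CC_s$ misses $k$ given sites other than $s$ with probability tending to $1/(k+1)$. Choosing these sites at either end of $[n]$ and letting $k\to\infty$ gives $\EE[\diam\CC_s]\sim n$.

For the last assertion, note that $\xi(2-e^{-s/\xi}-e^{-(n-s)/\xi})\asymp\min\{W^2,n\}$. This settles the case where $\min\{n,W\}$ exceeds a large constant. In the remaining case, $1\le\EE|\CC_s|\le C$ by Theorem \ref{T2} and the bound $|\CC_s|\le n$.
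\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Suppose that $n/\xi\to\lambda<\infty$. Sample $s_1,s_2,\dots$ uniformly without replacement from $[n]$, and group the indices according to the cycles of $\sigma$. This is an exchangeable partition of $[n]$. By Corollary \ref{C1}, its restriction to $[m]$ converges to the partition in the definition of $\mathcal{Q}_\lambda$. In particular, those laws are consistent.

Kingman's continuity theorem \cite[Theorem 2.3]{Pit} states that convergence of all such restrictions is equivalent to convergence of the ranked relative block sizes to the ranked frequencies of the limit. This proves the first assertion.

If $n/\xi\to\infty$, then $\EE(l_1/n)^2\le n^{-2}\sum_s\EE|\CC_s|\to0$ by Theorem \ref{T1}. Finally, for $\lambda\in(0,\infty)$, the expected sum of the squared frequencies under $\mathcal{Q}_\lambda$ is the probability that $1$ and $2$ share a block. By Lemma \ref{L2}, it equals
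\[
\tfrac12\,\EE e^{-|u_1-u_2|}=\frac{\lambda-1+e^{-\lambda}}{\lambda^2}<\frac12 .
\]
Under $\mathrm{PD}(1)$ it equals $1/2$. The last assertion follows by passing to subsequences.
\end{proof}

\begin{appendices}
\section{Proof of Proposition \ref{P4}}

We may assume that the interval has exactly $\Lambda:=\lceil b^{1/3}\rceil$ indices, since a longer one is covered by such intervals with multiplicity at most $2$. Let $I=(t_1,t_2]$ be the union of the corresponding blocks, and let $L:=|I|\sim b^{4/3}$.

\paragraph{A lower bound on the partition function.}
Let $A_{ij}:=w(j-i)/\sum_{u\in\mathbb{Z}}w(u)$ for $i,j\in\mathbb{Z}$, and let $A$ be the restriction of this matrix to $I\times I$. Put
\[
a_i:=1-\sum_{j\in I}A_{ij}\le Ce^{-c\dist(i,\mathbb{Z}\setminus I)/b}.
\]
The matrix $A+\mathrm{diag}(a)$ is doubly stochastic. By the theorem of Egorychev and Falikman \cite{Ego,Fal}, every doubly stochastic $L\times L$ matrix has permanent at least $L!/L^L\ge e^{-L}$. On the other hand,
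\[
\per(A+\mathrm{diag}(a))\le\per(A)\prod_i(1+a_i/A_{ii})\le\per(A)\,e^{O(b\log^2b)} .
\]
Hence $\per A\ge e^{-L-o(L)}$.

\paragraph{An exponential moment bound.}
Split $I$ into intervals $Q$ of length $\asymp\sqrt b$. Group the permutations of $I$ according to which interval contains the image of each point. For any nonnegative matrix $M$ this gives
\begin{equation}\label{perm}
\per M\le\prod_Q\frac{|Q|!}{|Q|^{|Q|}}\ \prod_{i\in I}\sum_Q|Q|\max_{j\in Q}M_{ij}.
\end{equation}
By Stirling's formula, the first product is $e^{-L+o(L)}$.

Fix a continuous $h$ on $\mathbb{R}^2$ with compact support. For signs $\eta_v=\pm1$, indexed by our $\Lambda$ blocks, put
\[
H(i,j):=\sum_v\eta_v\,h\Big(\frac{i-vb}{b},\frac{j-vb}{b}\Big).
\]
The following estimates are uniform in the signs. The function $H$ is bounded, and it oscillates by $o(1)$ as $j$ ranges over one interval $Q$. Take $M_{ij}:=A_{ij}e^{\theta H(i,j)}$ with $\theta\in(0,1)$. As $w$ is unimodal, the $i$th sum in \eqref{perm} is at most
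\[
\sum_{j\in\mathbb{Z}}A_{ij}e^{\theta H(i,j)}+o(1)\le\exp\Big(\theta\sum_{j\in\mathbb{Z}}A_{ij}H(i,j)+C\theta^2+o(1)\Big).
\]
By Riemann sums, $\sum_{i\in I}\sum_{j\in\mathbb{Z}}A_{ij}H(i,j)=b\,\nu^1(h)\sum_v\eta_v+o(L)$. Given $\sigma(I)=I$, the law of $\sigma|_I$ is $\prod_iA_{i\sigma(i)}/\per A$. So for fixed $\gamma>0$, Markov's inequality with a small $\theta$ gives, for large $b$,
\begin{equation}\label{ld}
\PP\Big(\sum_{i\in I}H(i,\sigma(i))\ge b\,\nu^1(h)\sum_v\eta_v+\gamma L\Bigm|\sigma(I)=I\Big)\le e^{-cL}.
\end{equation}

\paragraph{The case $k=1$.}
By Propositions \ref{P1} and \ref{P3}(b), with probability tending to $1$, at most $Cb$ edges cross $t_1$ or $t_2$, and all of them have length at most $\ell b$. On this event, pair the upward with the downward crossings at each of the two points, and switch every pair as in \eqref{uncross}.

The result $\sigma'$ contains $\omega$, preserves $I$, and has $w(\sigma')\ge w(\sigma)$. It differs from $\sigma$ in $O(b)$ edges, all lying within $\ell b$ of $t_1$ or $t_2$. So each $\sigma'$ has at most $e^{O(b\log b)}=e^{o(L)}$ preimages. Moreover,
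\[
b\sum_v\eta_v\nu_v^1(h)=\sum_{i\in I}H(i,\sigma'(i))+O(b).
\]
We apply \eqref{ld} to $\sigma'$ and take a union bound over the $2^\Lambda=e^{o(L)}$ choices of signs. This shows that $\Lambda^{-1}\sum_v|\nu_v^1(h)-\nu^1(h)|\to0$ in probability, which is the case $k=1$.

\paragraph{The induction step.}
Assume the result for $1$ and $k$. From now on, expectations include the choice of $v$. Fix continuous functions $g$ on $\mathbb{R}^{k+1}$ and $h$ on $\mathbb{R}$ with compact support. Let $\bar h:=h*\varphi$ and $g_j:=g(y(\sigma^{-k}(j)),\dots,y(j))$. Products of this form span a dense set of test functions. By the induction hypothesis, it therefore suffices to prove that $\EE S^2\to0$, where
\[
S:=\frac1b\sum_jg_j\big(h(y(\sigma(j)))-\bar h(y(j))\big).
\]
Only the $O(b)$ sites with $|y(j)|\le C$ contribute, so $S$ is bounded.

Fix a small $\eta>0$. For $j<j'\le j+\eta b$, let $\tau$ be the transposition of $j$ and $j'$. The total variation distance between the laws of $\sigma$ and $\sigma\tau$ is $\EE(1-w(\sigma\tau)/w(\sigma))_+$. By the case $k=1$, its average over $v,j,j'$ tends to
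\[
\EE\Big(1-\frac{\varphi(Y-U)\,\varphi(Y'+U)}{\varphi(Y)\,\varphi(Y')}\Big)_+ .
\]
Here $Y,Y',U$ are independent, $Y$ and $Y'$ have density $\varphi$, and $U$ is uniform on $[0,\eta]$. This limit tends to $0$ with $\eta$, because $\varphi$ is continuous except at two points at most.

Replacing $\sigma$ by $\sigma\tau$ changes $S$ by $O(1/b)$, and turns $\sigma(j)$ into $\sigma(j')$. It leaves $g_j$ unchanged unless $j$ or $j'$ is among $\sigma^{-1}(j),\dots,\sigma^{-k}(j)$. For each $j$, at most $k$ values of $j'$ are among these sites. The site $j$ itself is among them only if it lies on a cycle of length at most $k$. By the induction hypothesis, the expected number of such $j$ with $|y(j)|\le C$ is $o(b)$.

We expand one factor of $S^2$, make this replacement in each term, and average over $j'$. Up to an error that vanishes as $b\to\infty$ and then $\eta\to0$, we find that $\EE S^2$ equals
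\[
\EE\Big[\frac Sb\sum_jg_j\Big(\frac1{\lfloor\eta b\rfloor}\sum_{j<j'\le j+\eta b}h(y(\sigma(j')))-\bar h(y(j))\Big)\Big].
\]
By the case $k=1$ and the uniform continuity of $\bar h$, this also vanishes in the same limit. \qed
\end{appendices}

\end{document}
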